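\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assm}{Assumption}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bydef}{\coloneqq}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\giant}{\mathrm{giant}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\wire}{\mathrm{wire}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
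\DeclareMathOperator{\cov}{cov}

\begin{document}
\title{A short proof of the phase diagram of the large-$q$ random cluster model on locally tree-like expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helmuth, Jenssen, and Perkins described the phase transition of the
large-$q$ random cluster model on locally tree-like $\Delta$-regular
expanders. They found the free energy and the local limits, and they
proved exponential decay of correlations and a central limit theorem at
every non-critical temperature. We give a short proof of this theorem
from the FKG inequality and two Peierls bounds. It uses no polymer
models, no cluster expansion, and no results on the Ising model. The
proof requires less expansion than the original one and covers all
degrees $\Delta\ge3$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph, let $q\ge1$ and $\beta\ge0$ be real,
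and put $w\bydef e^\beta-1$. The \emph{random cluster measure} gives a
set $A\subseteq E$ the probability
\[
\mu_G(A)\bydef\frac{q^{c(A)}w^{|A|}}{Z_G},\qquad
Z_G\bydef\sum_{A\subseteq E}q^{c(A)}w^{|A|}.
\]
Here $c(A)$ counts the \emph{clusters} of $A$, meaning the vertex sets
of the components of $(V,A)$. Edges in $A$ are \emph{open} and the
others are \emph{closed}. For integer $q$ this is the edge
representation of the ferromagnetic Potts model; see~\cite{Grimmett}.

When $q$ is large and $G$ is a locally tree-like expander, the model
jumps at a critical value $\beta_c$ from a phase with few open edges to
a phase with few closed ones. Helmuth, Jenssen, and
Perkins~\cite[Theorem~1]{HJP} described both phases in detail. They built
a polymer model for each phase, using an inductive notion of boundary in
the ordered case, and showed that the two cluster expansions converge on
overlapping intervals of $\beta$. This paper gives a simpler proof of
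their theorem.

The main saving is that we never analyze a phase that does not dominate.
A counting argument shows that each finite graph has a sharp threshold
of its own. On either side of it, a Peierls bound shows that $\mu_G$ is
locally very close to the free or to the wired measure on a ball. This
one estimate yields local convergence, decay of correlations, and the
central limit theorem. The threshold is located last. Integrating the
edge density from $\beta=0$ and from $\beta=\infty$ gives two formulas
for the free energy at the threshold, and they agree at only one point.

\subsection{The phase diagram on expanders}

\subsubsection{Expansion}\label{sec:expansion}

For $S\subseteq V$ let $E(S)$ and $\partial S$ be the sets of edges with
two endpoints and with exactly one endpoint in $S$. Let $\cH_{\Delta,h}$
be the class of simple $\Delta$-regular graphs such that
\begin{equation}\label{eq:exp}
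|\partial S|\ge\Delta\max\{1,h|S|\}\qquad\text{whenever }1\le|S|\le|V|/2 .
\end{equation}
Taking complements, $|\partial S|\ge\Delta$ for every nonempty $S\neq V$.

The class $\cG_{\Delta,\delta}$ of~\cite{HJP} consists of the
$\Delta$-regular graphs with $|\partial S|\ge\Delta|S|/10$ for
$|S|\le|V|/2$ and $|\partial S|\ge5\Delta|S|/9$ for $|S|\le\delta|V|$.
Such a graph lies in $\cH_{\Delta,1/10}$ once $|V|\ge10/\delta$. Indeed,
$|\partial S|\ge\Delta$ is trivial for $|S|=1$, follows from the second
condition for $2\le|S|\le10$, and follows from the first for
$10\le|S|\le|V|/2$.

\subsubsection{Local convergence}

We index graphs by their number of vertices $n$. Let $B_T(v)$ be the set
of vertices within distance $T$ of $v$. A sequence $G_n$ is
\emph{locally tree-like} if, for each $T$, the ball $B_T(v)$ induces a
tree for all but $o(n)$ vertices $v$.

Let $\bT_\Delta^L$ be the ball of radius $L$ around the root of the
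infinite $\Delta$-regular tree. As $L\to\infty$, the random cluster
measure on $\bT_\Delta^L$ converges weakly to a measure $\mu^{\free}$. If
the leaves are first merged into one vertex, it converges to a measure
$\mu^{\wire}$; see~\cite[Chapter~10]{Grimmett}. We write
$\mu_n\xrightarrow{loc}\mu_\infty$ if, for all $T$ and $\eps>0$ and all
but $o(n)$ vertices $v$, the marginal of $\mu_n$ on $E(B_T(v))$ is within
total variation distance $\eps$ of the marginal of $\mu_\infty$ on
$\bT_\Delta^T$.

\subsubsection{Main result and related literature}

Write $\mu_n=\mu_{G_n}$, and let $\bA$ be a sample. For $F\subseteq E$ we
use $\mu_n[F]$ for the probability that $F\subseteq\bA$, and for edges
$e,f$ we set $\cov(e,f)\bydef\mu_n[e,f]-\mu_n[e]\mu_n[f]$. The distance
$\dist(e,f)$ is the least distance from an endpoint of $e$ to an endpoint
of $f$. Given $\eta\in(0,1/2)$, let
\[
\Omega_{\dis}\bydef\{A:|A|\le\eta|E|\},\qquad
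\Omega_{\ord}\bydef\{A:|A|\ge(1-\eta)|E|\},\qquad
\Omega_{\err}\bydef(\Omega_{\dis}\cup\Omega_{\ord})^c .
\]

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$, $0<h\le1/3$, $0<\eta<1/2$, and
$q\ge8^{\Delta/(h\eta)}$. There is $\beta_c=\beta_c(q,\Delta)$ such that
every locally tree-like sequence $G_n\in\cH_{\Delta,h}$ has the following
properties.
\begin{enumerate}
\item $n^{-1}\log Z_{G_n}$ converges to
$f_{\dis}\bydef\log q+\frac\Delta2\log(1+\frac wq)$ if $\beta\le\beta_c$,
and to the function $f_{\ord}$ of $q,\Delta,\beta$ given
in~\eqref{eq:ford} if $\beta\ge\beta_c$. The limit is analytic in $\beta$
on $(0,\infty)\setminus\{\beta_c\}$.
\item If $\beta<\beta_c$, then $\limsup n^{-1}\log\mu_n(\Omega_{\dis}^c)<0$.
\item If $\beta>\beta_c$, then $\limsup n^{-1}\log\mu_n(\Omega_{\ord}^c)<0$.
\item If $\beta<\beta_c$, then $\mu_n\xrightarrow{loc}\mu^{\free}$.
\item If $\beta>\beta_c$, then $\mu_n\xrightarrow{loc}\mu^{\wire}$.
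\item If $\beta\ne\beta_c$, there are $C,\kappa>0$ such that
$|\cov(e,f)|\le C\exp(-\kappa\dist(e,f))$ for all $n$ and all
$e,f\in E(G_n)$.
\item If $0<\beta\ne\beta_c$, then $(|\bA|-\E|\bA|)/\sqrt{\var|\bA|}$
converges in distribution to a standard normal variable.
\item $\mu_n(\Omega_{\err})=O(e^{-n})$, uniformly in $\beta\ge0$.
\end{enumerate}
\end{theorem}

By Section~\ref{sec:expansion}, the choice $h=1/10$ and
$\eta=\min\{1/100,\delta/5\}$ gives~\cite[Theorem~1]{HJP}, which concerns
$\Delta\ge5$ and $G_n\in\cG_{\Delta,\delta}$. (The finitely many graphs
with $n<10/\delta$ affect only constants.) In that paper the limit
$f_{\ord}$ is written as a cluster expansion series. We obtain the same
limit as an integral, which is evaluated in Remark~\ref{rmk:closed}.

Several parts of the theorem are known for smaller $q$ and without
expansion. Bencs, Borb\'enyi, and Csikv\'ari~\cite{BBC} found the free
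energy for all $q\ge2$ and showed that
$e^{\beta_c}=(q-2)/((q-1)^{1-2/\Delta}-1)$ for $q>2$. They recently found
the free energy for all $q>0$~\cite{BBC2}. Local convergence was proved by
Basak, Dembo, and Sly~\cite{BDS} for integer $q$. Bencs and
Borb\'enyi~\cite{BB} proved it for real $q>2$, together with exponential
concentration of local statistics. The proofs in~\cite{BB,BBC} compare the
model with an Ising model and use the Lee--Yang theorem. The comparison
loses a factor $e^{o(n)}$, so it does not transfer statements such as (6)
and (7). We know of no earlier proof of the whole theorem other
than~\cite{HJP}.

The ingredients of our proof have the following sources.
Section~\ref{sec:apriori} adapts the counting argument
of~\cite[Section~2.1]{HJP}. Defining a finite-volume threshold by equal
phase weights is usual in finite-size scaling~\cite{BJ}. The red/blue
coloring in Section~\ref{sec:ord} is due to Bollob\'as, Grimmett, and
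Janson~\cite{BGJ}, and it also underlies~\cite{BB,BBC}. Galanis and
\v{S}tefankovi\v{c}~\cite{GalSte} use it to extend the low-temperature
polymers of~\cite{JKP} to real $q$; our islands are these objects.
Propositions~\ref{prop:dis} and~\ref{prop:ord} are forms of the weak
spatial mixing within a phase of Gheissari and Sinclair~\cite{GheSin}.
Galanis, Goldberg, and Smolarova~\cite{GGS} proved that property on random
regular graphs, taking the results of~\cite{HJP} as input. We prove it
directly and deduce the phase diagram from it. The tree recursion is
classical~\cite{Haggstrom}. The passage from variances to a central limit
theorem is a standard device, used for the Ising model in~\cite{GGHP}.
Free energies are computed by integrating local marginals in~\cite{DMS},
and the condition that fixes $\beta_c$ is a version of Maxwell's
equal-area rule.

\begin{rmk}
For each $\Delta\ge3$ the random $\Delta$-regular graph is, with high
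probability, $\Delta$-connected~\cite{Wormald} and an edge
expander~\cite{Bollobas}. It therefore lies in $\cH_{\Delta,h}$ for some
$h>0$. So Theorem~\ref{thm:main} also covers the degrees $3$ and $4$, an
extension that was anticipated in~\cite{HJP}.
\end{rmk}

\subsection{Open problems}

The paper~\cite{HJP} also contains theorems on finite-size scaling, phase
coexistence, and algorithms, which we do not reprove. Can the weights of
the two phases at $\beta_c$ be found by arguments as elementary as those
below? We also do not know whether they can be adapted to give (6) and
(7) on random regular graphs for all $q>2$.

\subsection{Organization of the paper}

Section~\ref{sec:finite} constructs the threshold of a finite graph and
compares $\mu_G$ with the free and wired measures on balls.
Section~\ref{sec:limit} passes to the limit and proves
Theorem~\ref{thm:main}.

\section{Peierls arguments and estimates}\label{sec:finite}

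The following conventions hold for the rest of the paper.

\begin{assm}
The parameters $\Delta,h,\eta,q$ and the sequence $G_n$ are as in
Theorem~\ref{thm:main}. We write $G=G_n=(V,E)$ and set
\[
\lambda\bydef q^{2/\Delta},\qquad\gamma\bydef h\eta/3 .
\]
Thus $\lambda^{|E|}=q^n$, $q^\gamma\ge2^\Delta$, and
$q^{1/3}\ge q^h\ge64^\Delta$.
\end{assm}

We use $w$ as the parameter, writing $Z(w)$ for $Z_G$ and $\mu$ or $\mu_w$
for $\mu_G$.

\subsection{\emph{A priori} estimates}\label{sec:apriori}

Call a cluster \emph{giant} if it has more than $n/2$ vertices, and let
$\Omega_{\giant}$ be the event that there is a giant cluster. Put
\[
\Omega_{\bad}\bydef(\Omega_{\giant}\setminus\Omega_{\ord})\cup
(\Omega_{\giant}^c\setminus\Omega_{\dis}),
\]
and note that $\Omega_{\err}\subseteq\Omega_{\bad}$.

\begin{lemma}\label{lem:count}
Let $A\subseteq E$ and $a=|A|/|E|$. Then $c(A)-1\le(1-a)n$. If $n$ is
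large and $A\in\Omega_{\bad}$, then $c(A)-1\le(1-a-\gamma)n$.
\end{lemma}

\begin{proof}
Edges between clusters are closed, so summing over the clusters $K$ gives
\begin{equation}\label{eq:count}
\sum_K|\partial K|\le2|E\setminus A|=\Delta(1-a)n .
\end{equation}
The first claim follows because $|\partial K|\ge\Delta$ unless $K=V$.

Suppose that $A$ has a giant cluster $K_0$ and $1-a>\eta$. The set
$V\setminus K_0$ has at least $c(A)-1$ vertices, so
$|\partial K_0|\ge h\Delta(c(A)-1)$ by~\eqref{eq:exp}.
Now~\eqref{eq:count} gives
\[
c(A)-1\le\frac{(1-a)n}{1+h}\le\Big(1-a-\frac{h\eta}2\Big)n .
\]

Suppose instead that $A$ has no giant cluster and $a>\eta$. The inequality
\begin{equation}\label{eq:surplus}
|\partial K|\ge\Delta+h\Delta|K|/2
\end{equation}
holds by~\eqref{eq:exp} if $|K|\ge2/h$. It also holds if $|K|\ge2$ and $K$
induces a tree in $G$, since then
$|\partial K|-\Delta=(\Delta-2)(|K|-1)\ge\Delta|K|/6$. Any other cluster
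with $|K|\ge2$ consists of vertices $v$ for which
$B_{\lceil2/h\rceil}(v)$ contains a cycle, and $G$ has $o(n)$ such
vertices. At least $2|A|/\Delta>\eta n$ vertices lie in clusters with
$|K|\ge2$. Hence the clusters satisfying~\eqref{eq:surplus} cover at least
$2\eta n/3$ vertices when $n$ is large, and~\eqref{eq:count} gives
$c(A)+\gamma n\le(1-a)n$.
\end{proof}

The next lemma provides the threshold $w_n$ of the graph $G_n$.

\begin{lemma}\label{lem:threshold}
For all large $n$ the following hold.
\begin{enumerate}
\item $\mu_w(\Omega_{\bad})\le qe^{-n}$ for all $w\ge0$.
\item There is $w_n\in[\lambda/5,5\lambda]$ such that
\[
\mu_w(\Omega_{\ord})\le\Big(\frac w{w_n}\Big)^{(1-2\eta)|E|}\text{ if }w\le w_n,
\qquad
\mu_w(\Omega_{\dis})\le\Big(\frac{w_n}w\Big)^{(1-2\eta)|E|}\text{ if }w\ge w_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=\max\{\lambda,w\}$. The terms $A=\emptyset$ and $A=E$ show that
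$Z(w)\ge z^{|E|}$, so Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:weight}
\mu_w(A)\le q\,(\lambda/z)^{|E\setminus A|}(w/z)^{|A|}.
\end{equation}
For $A\in\Omega_{\bad}$ we gain a further factor
$q^{-\gamma n}\le4^{-|E|}$. There are $2^{|E|}$ configurations, so
$\mu_w(\Omega_{\bad})\le q2^{-|E|}\le qe^{-n}$.

Let $r(w)=\mu_w(\Omega_{\ord})/\mu_w(\Omega_{\dis})$. At $w=\lambda/5$
the bound~\eqref{eq:weight} gives
$\mu_w(\Omega_{\ord})\le q(2/\sqrt5)^{|E|}\to0$, and at $w=5\lambda$ it
gives the same bound for $\mu_w(\Omega_{\dis})$. By part (1),
$r(\lambda/5)<1<r(5\lambda)$ for large $n$. Choose $w_n$ in between with
$r(w_n)=1$. Now $r$ is a ratio of polynomials with nonnegative
coefficients. All exponents in the numerator are at least $(1-\eta)|E|$,
and all those in the denominator are at most $\eta|E|$. So
$r(w)/w^{(1-2\eta)|E|}$ is nondecreasing. Part (2) follows, as
$\mu_w(\Omega_{\ord})\le r(w)$ and $\mu_w(\Omega_{\dis})\le1/r(w)$.
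\end{proof}

\subsection{Boundary conditions and connected sets}\label{sec:bc}

From now on $w>0$. We use the FKG inequality in the following form.

\begin{theorem}[{\cite[Theorem~3.8]{Grimmett}}]\label{thm:FKG}
Under the random cluster measure with $q\ge1$ on a finite multigraph, any
two increasing events are nonnegatively correlated.
\end{theorem}

Conditioning an edge to be closed amounts to deleting it, and conditioning
it to be open amounts to contracting it. By Theorem~\ref{thm:FKG},
deleting edges outside $F$ can only decrease $\mu[F]$. Merging two
vertices can only increase it: join them by an auxiliary edge and compare
the two conditionings.

For $\Lambda\subsetneq V$, let $\mu^0_\Lambda$ be the random cluster
measure on the induced graph $G[\Lambda]$. Let $\mu^1_\Lambda$ be the
measure on the multigraph obtained from $G$ by merging $V\setminus\Lambda$
into one vertex. The resulting loops are independent of the other edges,
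and we discard them. For $U\subseteq\Lambda$ and $F\subseteq E(U)$, the
previous paragraph gives
\begin{equation}\label{eq:mono}
\mu^0_U[F]\le\mu^0_\Lambda[F]\le\mu[F]\le\mu^1_\Lambda[F]\le\mu^1_U[F].
\end{equation}
For the same reason,~\eqref{eq:mono} remains true if $\mu$ is conditioned
on the state of an edge with no endpoint in $\Lambda$.

In Sections~\ref{sec:dis} and~\ref{sec:ord} we fix a vertex $v$, integers
$R\ge T\ge1$, and
\begin{equation}\label{eq:setting}
F\subseteq E(B_T(v)),\qquad\Lambda\bydef B_R(v),\qquad\text{assuming }|\Lambda|\le n/2 .
\end{equation}
The letter $C$ denotes constants that depend only on $q$, $\Delta$, and
$T$.

Let $\cS$ be the family of connected vertex sets of size at most $n/2$
that meet both $B_{T+1}(v)$ and $V\setminus\Lambda$. Both Peierls bounds
will involve the quantity
\[
\pi(S)\bydef6^{\Delta|S|}q^{-|\partial S|/\Delta}.
\]
For $S\in\cS$ we have $|S|>R-T$, and
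$\pi(S)\le(6^\Delta q^{-h})^{|S|}\le9^{-\Delta|S|}\le\Delta^{-6|S|}$
by~\eqref{eq:exp}. A vertex lies in at most $\Delta^{2k}$ connected sets
of size $k$, since each is traced by a walk around a spanning tree.
Therefore
\begin{equation}\label{eq:sum}
\sum_{S\in\cS}\pi(S)\le|B_{T+1}(v)|\sum_{k>R-T}\Delta^{-4k}\le C\Delta^{-4R}.
\end{equation}

\subsection{The disordered phase}\label{sec:dis}

\begin{lemma}\label{lem:dis}
If $w\le5\lambda$ and $S\in\cS$, then
$\mu(S\text{ is a cluster})\le q\,\pi(S)$.
\end{lemma}

\begin{proof}
Let $S$ be a cluster of $A$ and let $D=A\cap E(S)$. Closing $D$ turns one
cluster into $|S|$ clusters, so
$\mu(A)=q^{1-|S|}w^{|D|}\mu(A\setminus D)$. For fixed $D$ the map
$A\mapsto A\setminus D$ is injective. Summing over $A$ and then over $D$
bounds the probability by $q^{1-|S|}(1+w)^{|E(S)|}$. Finally,
$1+w\le6\lambda$ and $\lambda^{|E(S)|}=q^{|S|-|\partial S|/\Delta}$.
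\end{proof}

\begin{prop}\label{prop:dis}
In the setting~\eqref{eq:setting}, if $w\le5\lambda$ then
\[
0\le\mu[F]-\mu^0_\Lambda[F]\le C\Delta^{-4R}+\mu(\Omega_{\giant}).
\]
\end{prop}

\begin{proof}
The lower bound is in~\eqref{eq:mono}. Let $\mathbf U$ be the union of the
clusters contained in $\Lambda$. The event $\mathbf U=U$ says that
$\partial U$ is closed and that every vertex of $\Lambda\setminus U$ has an
open path to $V\setminus\Lambda$. It does not involve the edges of $E(U)$,
so conditionally on it these edges have law $\mu^0_U$. If
$B_T(v)\subseteq U$, then $\mu^0_U[F]\le\mu^0_\Lambda[F]$. Hence
\[
\mu[F]\le\mu^0_\Lambda[F]+\mu(B_T(v)\not\subseteq\mathbf U).
\]
If $B_T(v)\not\subseteq\mathbf U$, then some cluster is giant or belongs
to $\cS$. Now apply Lemma~\ref{lem:dis} and~\eqref{eq:sum}.
\end{proof}

\subsection{The ordered phase}\label{sec:ord}

To repeat this argument we need to recognize a wired boundary locally, and
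a coloring does this. Given $\bA$, color each cluster independently, red
with probability $1/q$ and blue otherwise. Let $\P$ be the joint law of
$\bA$ and the vertex colors. It is supported on the configurations in
which every open edge is monochromatic, and it gives each of them
probability
\begin{equation}\label{eq:colored}
w^{|A|}(q-1)^{\#\{\text{blue clusters}\}}/Z(w).
\end{equation}
Red clusters carry weight $1$, so it does not matter how red vertices are
connected to each other. An \emph{island} is the vertex set of a component
of the subgraph of $G$ induced by the blue vertices. It is a union of blue
clusters, and all its outside neighbors are red.

\begin{lemma}\label{lem:ord}
If $w\ge\lambda/5$ and $S\in\cS$, then
$\P(S\text{ is an island})\le\pi(S)$.
\end{lemma}

\begin{proof}
Let $S$ be an island made of $k$ clusters, and let $D$ be the set of
closed edges in $E(S)$. Each of these clusters has at least $\Delta$
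boundary edges, so $\Delta k\le2|D|+|\partial S|$. Recolor $S$ red and
open $D\cup\partial S$. For fixed $D$ this map is injective.
By~\eqref{eq:colored}, the ratio of the old probability to the new one is
\[
(q-1)^kw^{-|D|-|\partial S|}
\le(\lambda/w)^{|D|+|\partial S|}q^{-|\partial S|/\Delta}
\le5^{|D|+|\partial S|}q^{-|\partial S|/\Delta}.
\]
Summing over $D\subseteq E(S)$ gives
$6^{|E(S)|}5^{|\partial S|}q^{-|\partial S|/\Delta}\le\pi(S)$.
\end{proof}

\begin{prop}\label{prop:ord}
In the setting~\eqref{eq:setting}, if $w\ge\lambda/5$ then
\[
0\le\mu^1_\Lambda[F]-\mu[F]\le C\Delta^{-4R}+q\,\mu(\Omega_{\giant}^c).
\]
\end{prop}

\begin{proof}
The lower bound is in~\eqref{eq:mono}. Let $\cE$ be the event that every
island has at most $n/2$ vertices. Call an island \emph{outer} if it is
not contained in $\Lambda$. Let $\mathbf U$ be the set of vertices of
$\Lambda$ that are neither in nor adjacent to an outer island.

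Distinct islands are not adjacent, so every island that is not outer lies
in $\mathbf U$. No outer island is adjacent to $\mathbf U$. Hence all
outside neighbors of $\mathbf U$ are red. Changing colors in $\mathbf U$
therefore affects only islands inside $\mathbf U$. These are not outer,
and they have at most $|\Lambda|\le n/2$ vertices. It follows that the
event $\cE\cap\{\mathbf U=U\}$ is determined by the colors outside $U$.

Condition on such colors and on the edges with no endpoint in $U$, and
sum~\eqref{eq:colored} over the colors in $U$. A cluster that meets both
$U$ and $V\setminus U$ must be red and contributes a factor $1$. A cluster
inside $U$ contributes $1+(q-1)=q$. So the edges meeting $U$ have
conditional law $\mu^1_U$. If $B_T(v)\subseteq U$, then
$\mu^1_U[F]\ge\mu^1_\Lambda[F]$, and the variable
\[
Y\bydef\mu^1_\Lambda[F]-\mathbf 1_{F\subseteq\bA}\in[-1,1]
\]
has conditional mean at most $0$. If $\cE$ occurs and
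$B_T(v)\not\subseteq\mathbf U$, then some island belongs to $\cS$. By
Lemma~\ref{lem:ord} and~\eqref{eq:sum},
\[
\E(Y\mathbf 1_{\cE})\le\P\big(\cE,\ B_T(v)\not\subseteq\mathbf U\big)\le C\Delta^{-4R}.
\]
When there is a giant cluster, $\cE$ occurs exactly if that cluster is
red. Thus $\P(\cE\mid\bA)=1/q$ on $\Omega_{\giant}$. As $Y$ is a function
of $\bA$, we obtain
$q^{-1}\E Y\le\E(Y\mathbf 1_{\cE})+\mu(\Omega_{\giant}^c)$, which proves
the claim.
\end{proof}

\subsection{Consequences for correlations}

\begin{cor}\label{cor:cov}
Suppose that $w\le5\lambda$ and $\eps=\mu(\Omega_{\giant})$, or that
$w\ge\lambda/5$ and $\eps=\mu(\Omega_{\giant}^c)$. Then for all
$e,f\in E$,
\[
0\le\cov(e,f)\le C\Delta^{-2\dist(e,f)}+q\eps .
\]
\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{thm:FKG}. For the upper bound we may
assume $\dist(e,f)\ge3$. Let $R=\lfloor(\dist(e,f)-1)/2\rfloor$, and choose
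an endpoint of each edge. The balls of radius $R$ around these two
vertices are disjoint, so one of them has at most $n/2$ vertices. By
symmetry let it be the ball $\Lambda$ containing $e$. We have
\[
\cov(e,f)=(1-\mu[f])\big(\mu[e]-\mu[e\mid f\text{ closed}]\big)
=\mu[f]\big(\mu[e\mid f\text{ open}]-\mu[e]\big).
\]
By the conditional form of~\eqref{eq:mono}, this is at most
$\mu[e]-\mu^0_\Lambda[e]$ and also at most $\mu^1_\Lambda[e]-\mu[e]$.
Apply Proposition~\ref{prop:dis} or~\ref{prop:ord} with $T=1$.
\end{proof}

\section{The phase transition on trees and expanders}\label{sec:limit}

\subsection{Edge densities and free energies on the tree}\label{sec:tree}

On a finite tree $c(A)=|V|-|A|$, so under $\mu^{\free}$ each edge is open
with probability $w/(w+q)$. Let $m(w)$ be the probability under
$\mu^{\wire}$ that a given edge at the root is open.

\begin{lemma}\label{lem:tree}
On $[\lambda/5,\infty)$ the function $m$ is analytic and satisfies
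$m(w)>w/(w+q)$.
\end{lemma}

\begin{proof}
Put $d=\Delta-1$, and allow edges to have different weights. Two parallel
edges of weights $x,x'$ act on the rest of the graph as one edge of weight
$(1+x)(1+x')-1$. Two edges in series act as one edge of weight
$xx'/(q+x+x')$. Both rules follow by summing over the four states of the
pair. In the wired tree, an edge at height $k$ together with all edges
below it therefore acts as a single edge to the boundary, of weight
$y_k-1$, where
\[
y_1=1+w,\qquad y_{k+1}=g(y_k),\qquad g(t)\bydef1+\frac{w(t^d-1)}{t^d+w+q-1}.
\]
On $[1,\infty)$ the map $g$ is increasing and takes values in $[1,1+w)$,
so $y_k$ decreases to the largest fixed point $y$ of $g$. For $t>1$ the
equation $g(t)=t$ is equivalent to
\[
P(t)\bydef t^d-w(t^{d-1}+\dots+t)+q-1=0 .
\]
We have $(w/2)^d\ge(\lambda/10)^d\ge q^{4/3}10^{-d}\ge q$. Hence $w/2>1$
and $P(w/2)\le q-1-(w/2)^d<0$. As $P(0)>0$, there is a root in $(0,w/2)$
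and another in $(w/2,\infty)$. By Descartes' rule of signs, $P$ has at
most two positive roots counted with multiplicity. So $y>w/2$ is a simple
root, and it is analytic in $w$ by the implicit function theorem.

The same rules reduce the wired tree to a triangle, formed by an edge $e$
at the root and two edges to the boundary. The weights of the latter tend
to $\rho-1$, where $\rho\bydef y^d$. In the limit, the configurations with
$e$ closed have total weight $q(\rho+q-1)^2$, and those with $e$ open have
total weight $qw(\rho^2+q-1)$. Thus
\begin{equation}\label{eq:m}
m(w)=\frac{w(\rho^2+q-1)}{(\rho+q-1)^2+w(\rho^2+q-1)} .
\end{equation}
This is analytic. It exceeds $w/(w+q)$ because
$q(\rho^2+q-1)-(\rho+q-1)^2=(q-1)(\rho-1)^2>0$.
\end{proof}

For $w\ge\lambda/5$ define
\begin{equation}\label{eq:ford}
f_{\ord}(w)\bydef\frac\Delta2\log w+\frac\Delta2\int_w^\infty\frac{1-m(u)}u\,du .
\end{equation}
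By Lemma~\ref{lem:tree} the integral converges, $f_{\ord}$ is analytic,
and
\begin{equation}\label{eq:slope}
(f_{\ord}-f_{\dis})'(w)=\frac\Delta{2w}\Big(m(w)-\frac w{w+q}\Big)>0 .
\end{equation}

\subsection{Local convergence and the central limit theorem}

We do not yet know that the thresholds $w_n$ converge, so we first work
along a subsequence.

\begin{prop}\label{prop:sub}
Suppose that $w_n\to w_*$ along a subsequence. Then parts (2)--(7) of
Theorem~\ref{thm:main} hold along this subsequence, with $\log(1+w_*)$ in
place of $\beta_c$.
\end{prop}

\begin{proof}
The case $w=0$ is trivial, so fix $0<w<w_*$. For use in part (7) we treat
the measures $\mu=\mu_{u_n}$ on $G_n$, where $u_n$ is any sequence tending
to $w$. Note that $u_n\le5\lambda$ for large $n$.

\emph{Concentration and decay of correlations.} Both $\Omega_{\dis}^c$ and
$\Omega_{\giant}$ are contained in $\Omega_{\ord}\cup\Omega_{\bad}$. Since
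$u_n/w_n\to w/w_*<1$, Lemma~\ref{lem:threshold} gives $\kappa>0$ such that
both have probability at most $e^{-\kappa n}$ for large $n$. This proves
(2). By Corollary~\ref{cor:cov},
\begin{equation}\label{eq:decay}
0\le\cov(e,f)\le C\Delta^{-2\dist(e,f)}+qe^{-\kappa n}.
\end{equation}
As $\dist(e,f)\le n$, this proves (6), after enlarging the constant to
cover finitely many small $n$.

\emph{Local convergence.} Fix $R\ge T$. For all but $o(n)$ vertices $v$
the ball $B_{R+1}(v)$ induces a tree. For such $v$ and $\Lambda=B_R(v)$,
the measures $\mu^0_\Lambda$ and $\mu^1_\Lambda$ are the free measure on
$\bT_\Delta^R$ and the wired measure on $\bT_\Delta^{R+1}$. They depend
continuously on the parameter $u_n$. Let $n\to\infty$ and then
$R\to\infty$ in Proposition~\ref{prop:dis}. For each $\eps>0$, all but
$o(n)$ vertices $v$ then satisfy $|\mu[F]-\mu^{\free}[F]|\le\eps$ for every
$F\subseteq E(B_T(v))$, where $\mu^{\free}$ has parameter $w$.
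Inclusion--exclusion gives (4).

\emph{The variance.} We have
\[
\frac{\var|\bA|}n=\frac1{2n}\sum_{v\in V}\sum_{e\ni v}\sum_{f\in E}\cov(e,f).
\]
At most $2\Delta^{\ell+1}$ edges are at distance $\ell$ from a given edge.
By~\eqref{eq:decay}, the terms with $\dist(e,f)>L$ contribute
$O(\Delta^{-L})+o(1)$. By local convergence, the contribution of the other
terms has a limit determined by $L$ and the tree measure. Letting
$L\to\infty$, we see that $n^{-1}\var|\bA|$ tends to a finite limit
$\sigma^2$ that does not depend on the choice of $u_n\to w$. Given all
other edges, an edge is open under $\mu_u$ with probability $u/(u+q)$ or
$u/(u+1)$, so
\begin{equation}\label{eq:finite}
\frac u{u+q}\le\mu_u[e]\le\frac u{u+1}.
\end{equation}
Hence the terms with $e=f$ are bounded away from $0$. All other terms are
nonnegative, so $\sigma^2>0$.

\emph{The central limit theorem.} The first two derivatives of
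$s\mapsto\log Z(we^s)$ are the mean and variance of $|\bA|$ at parameter
$we^s$. Fix a real $t$. By Taylor's theorem there is $u_n$ between $w$ and
$we^{t/\sqrt n}$ such that
\[
\log\E_w\exp\Big(t\,\frac{|\bA|-\E_w|\bA|}{\sqrt n}\Big)
=\frac{t^2}2\cdot\frac{\var_{u_n}|\bA|}n\longrightarrow\frac{t^2\sigma^2}2 .
\]
Pointwise convergence of moment generating functions to that of a normal
law implies convergence in distribution. Together with
$n^{-1}\var_w|\bA|\to\sigma^2$, this proves (7).

Now let $w>w_*$, so that $u_n\ge\lambda/5$ for large $n$. Both
$\Omega_{\ord}^c$ and $\Omega_{\giant}^c$ are contained in
$\Omega_{\dis}\cup\Omega_{\bad}$, which is exponentially unlikely by
Lemma~\ref{lem:threshold}. This proves (3). Parts (5), (6), and (7) follow
word for word as above, with Proposition~\ref{prop:ord} and $\mu^{\wire}$
in place of Proposition~\ref{prop:dis} and $\mu^{\free}$.
\end{proof}

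\subsection{The critical point and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (8) follows from Lemma~\ref{lem:threshold}(1).

Let $a_n(u)\bydef\E_u|\bA|/|E|$, so that $(\log Z)'(u)=|E|\,a_n(u)/u$. We
have $Z(0)=q^n$, and $Z(u)/u^{|E|}\to q$ as $u\to\infty$. Integrating from
either end gives
\begin{align*}
\frac1n\log Z(w)&=\log q+\frac\Delta2\int_0^w\frac{a_n(u)}u\,du\\
&=\frac{\log q}n+\frac\Delta2\log w+\frac\Delta2\int_w^\infty\frac{1-a_n(u)}u\,du .
\end{align*}
By~\eqref{eq:finite}, the two integrands are at most $1$ and $q/u^2$
respectively.

Let $w_*\in[\lambda/5,5\lambda]$ be any limit point of $(w_n)$, and pass to
a subsequence converging to it. By the local convergence in
Proposition~\ref{prop:sub}, $a_n(u)\to u/(u+q)$ for $u<w_*$ and
$a_n(u)\to m(u)$ for $u>w_*$. Dominated convergence now yields, along the
subsequence,
\begin{equation}\label{eq:limit}
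\frac1n\log Z(w)\to f_{\dis}(w)\ \text{ for }w\le w_*,\qquad
\frac1n\log Z(w)\to f_{\ord}(w)\ \text{ for }w\ge w_* .
\end{equation}
Both statements apply at $w=w_*$, so $f_{\dis}(w_*)=f_{\ord}(w_*)$.
By~\eqref{eq:slope} this equation has only one solution $w_c$ in
$[\lambda/5,\infty)$, and $w_c$ depends only on $q$ and $\Delta$. The
bounded sequence $(w_n)$ thus has a single limit point, so $w_n\to w_c$.

Set $\beta_c\bydef\log(1+w_c)$. Proposition~\ref{prop:sub}
and~\eqref{eq:limit} now hold along the full sequence. The former gives
parts (2)--(7). The latter gives part (1), since $f_{\dis}$ and $f_{\ord}$
are analytic.
\end{proof}

\begin{rmk}\label{rmk:closed}
The integral~\eqref{eq:ford} equals the Bethe expression of~\cite{BBC2}.
With $y$ and $\rho=y^{\Delta-1}$ as in Lemma~\ref{lem:tree},
\[
f_{\ord}=\frac\Delta2\log\big((\rho+q-1)^2+w(\rho^2+q-1)\big)
-(\Delta-1)\log\big(y^\Delta+q-1\big).
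\]
Indeed, when $g(y)=y$ the $\rho$-derivatives of the two terms are
$\pm\Delta y/(y^\Delta+q-1)$ and cancel. By~\eqref{eq:m}, both sides
therefore have $w$-derivative $\Delta m(w)/(2w)$. Both are also
$\frac\Delta2\log w+o(1)$ as $w\to\infty$.
\end{rmk}

\end{document}
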